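# A Decomposition Heuristic with Fourth-Root Loss for Revenue Management on Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantity-based network revenue management on networks of arbitrary size with time-varying demand. Each customer uses a bounded number of resources, each resource faces demand at rate at most $k$, and any two resources share demand at rate at most $\mu\le\sqrt k$. Fluid policies guarantee a loss of order $\sqrt k$ per resource. The known bounded-loss results do not improve on this uniformly, because their constants depend on the network and on the smallest arrival rate. We give a polynomial-time policy, built from one dynamic program per resource, that loses $O(1+\sqrt\mu\,k^{1/4}\log k)$ per resource against the optimal policy. The constant depends only on the number of resources a customer can use. The loss per resource is thus of fourth-root order for bounded $\mu$, and it is uniformly bounded once $\mu\le k^{-1/2}\log^{-2}k$. Up to logarithmic factors, no local policy, and in particular no capacity-dependent bid-price control, has a better guarantee.

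## 1. Introduction

In *network revenue management* (NRM), a firm sells bundles of perishable resources to customers who arrive over time, and it must accept or refuse each request on the spot (Gallego and van Ryzin 1997). The optimal policy solves a dynamic program with one state variable per resource, so it is out of reach on a large network. The central question is how little revenue a tractable policy can lose against it. The sharpest existing answers fix the network and let the capacities grow. In this paper the network is arbitrarily large.

An airline hub is the motivating example. A flight into the hub connects to many flights out of it. The flight may carry many passengers, yet few of them continue on any particular outbound flight. We show that this small overlap is enough to beat the classical square-root loss in polynomial time, whatever the fares, the capacities and the order in which fare classes arrive.

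### 1.1. Fluid approximations and decomposition heuristics

Static policies based on the deterministic linear program (DLP) lose $O(\sqrt k)$ per resource when each resource faces demand at most $k$ (Gallego and van Ryzin 1997). Re-solving the DLP does much better on a fixed network with stationary demand. Jasin and Kumar (2012) obtained bounded loss under a nondegeneracy condition. Bumpensanti and Wang (2020) and Vera and Banerjee (2021) removed that condition, following the single-resource result of Arlotto and Gurvich (2019).

These theorems have two limitations on large networks. First, their constants grow with the inverses of submatrices of the consumption matrix and with the reciprocal of the smallest arrival rate. They say little when most itineraries have only a few expected requests. Second, their benchmark is the DLP or the hindsight optimum. Both can exceed the optimal revenue by order $\sqrt k$ per resource when low fares arrive before high fares.

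A different approach, common in practice, is *dynamic programming decomposition* (Talluri and van Ryzin 2004, Ch. 3). It solves a small dynamic program for each resource and adds up the resulting marginal values, or *bid prices*. Variants differ in how they charge a request for the other resources it uses (Bratu 1998, Topaloglu 2009, Zhang 2011, Kemmer et al. 2012). Decomposition performs well in experiments. However, we know of no guarantee below $\sqrt k$ per resource that is uniform over networks with small overlap, for decomposition or for any other efficient policy.

### 1.2. Main contributions

We propose a decomposition policy called *Shadow Bid Prices* (SBP). Each resource charges a request with the distribution of the other resources' bid prices, and these distributions are chosen to be self-consistent. Theorem 1 shows that SBP runs in polynomial time and loses
$$O\big(1+\sqrt\mu\,k^{1/4}\log k\big)$$
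per resource against the optimal policy. It needs no nondegeneracy, stationarity, condition number or lower bound on the arrival rates.

| Demand shared by two resources | Static DLP policy | SBP |
|---|---|---|
| $\mu=k/d$ (a balanced hub with $d\ge\sqrt k$ spokes) | $O(\sqrt k)$ | $O(1+k^{3/4}d^{-1/2}\log k)$ |
| $\mu=O(1)$ | $O(\sqrt k)$ | $O(k^{1/4}\log k)$ |
| $\mu\le k^{-1/2}\log^{-2}k$ | $O(\sqrt k)$ | $O(1)$ |

*Table 1. Guaranteed loss per resource, uniformly in the size of the network.*

Theorem 2 gives a matching lower bound, up to logarithmic factors, for all *local* policies. This class contains SBP and all precomputed capacity-dependent bid-price controls. Together the theorems identify $\mu\approx\sqrt k$ as the overlap below which decomposition beats the square-root loss.

### 1.3. Other related work

Recent work on fixed networks covers continuous fares (Jiang et al. 2025), time-varying demand under regularity conditions (Xu et al. 2026), and first-order learning algorithms (Li and Zhang 2026). Constant-factor guarantees for arbitrary networks are given by Ma et al. (2020). Balseiro et al. (2021) analyze a Lagrangian relaxation in a many-spoke regime for a different problem, the pricing of relocating resources. Jackson and Lacker (2023) and Devey (2025) bound the value of centralization in high-dimensional diffusion control.

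We borrow several ideas. Martingale bid prices serve as dual variables in Akan and Ata (2009). Iterating on the distribution of other legs' bid prices goes back to Bratu (1998). Our concentration lemma combines a Hölder argument in the spirit of Finner (1992) with an entropy bound on correlations in the spirit of Raghavendra and Tan (2012). Our rounding lemma adapts the three coupled stationary walks of Aden-Ali (2026) and the bit-by-bit rounding of Lovász et al. (1986).

### 1.4. Notation

We write $x^+=\max\{x,0\}$ and $x^-=(-x)^+$. Logarithms are natural. Constants in $O(\cdot)$ depend only on the maximum bundle size $L$.

## 2. Problem Formulation and Approximations

The horizon is $[0,1]$. There are $m$ resources, and resource $i$ has integer capacity $C_i$. There are $n$ customer classes. A class $j$ customer pays $r_j\in[0,1]$ and uses one unit of each resource in a nonempty set $A_j$ with $|A_j|\le L$. We write $j\ni i$ if $i\in A_j$.

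The classes arrive as independent Poisson processes with rates $\lambda_j(t)$, which are constant on each of $N_0$ equal time intervals. A policy is admissible if it is non-anticipating and respects the capacities. Let $v^*$ be the optimal expected revenue. The *loss* of a policy $\pi$ is $v^*-v^\pi$.

### 2.1. Large-network framework

We describe an instance by an integer $k\ge3$ and a number $0<\mu\le\sqrt k$ such that, for all $t$ and all resources $i\ne l$,
$$\sum_{j\ni i}\lambda_j(t)\le k,\qquad \sum_{j\ni i,\,l}\lambda_j(t)\le\mu. \tag{1}$$
Nothing else is assumed. In particular, classes that use a single resource are restricted only by the first inequality.

### 2.2. Fluid and hindsight benchmarks

The usual benchmarks cannot certify a loss of $o(\sqrt k)$ per resource, even without overlap. Take one resource with capacity $k/2$. Customers paying $1/4$ arrive at rate $k$ in the first half of the horizon, and customers paying $1$ arrive at rate $k/2$ in the second half. This is a newsvendor problem. The DLP reserves the mean of the late demand, the optimal policy reserves its $3/4$-quantile, and the hindsight optimum reserves its realization. The resulting revenues differ by order $\sqrt k$. We therefore compare our policy directly with $v^*$.

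## 3. Self-Consistent Decomposition

### 3.1. Divisible requests

We first treat requests as divisible, and round them later. Let $M$ be the power of two in $[k^4,2k^4)$. Cut each request into $M$ equal slices, indexed by $y\in\{0,1/M,\dots,1-1/M\}$, and write $\operatorname{avg}_y$ for the average over slices.

We make two small perturbations, which are internal to the policy.

- A class $j$ request draws $\zeta$ uniformly from $[0,1]$. Its slice $y$ has the fare $r_j+(\zeta-Ly)/k$ per unit.
- Each resource gets a *dummy class* that uses only that resource and arrives at rate 3. All slices of a dummy request have the same fare, which is uniform on $[-1,2]$.

From now on, sums over classes include the dummies. Let $g_j(y,u)$ be the probability that slice $y$ of a class $j$ request has a fare above $u$. It is $k$-Lipschitz in $u$. The total rate on resource $i$ is $\Lambda_i(t)=\sum_{j\ni i}\lambda_j(t)\le2k$.

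### 3.2. Single-resource dynamic programs

A *price curve* is a map $\beta$ from slices to $[-1,2]$ such that $\beta(y)+y/k$ is nondecreasing. A *forecast* gives each resource $l$ a distribution $Q_l(t)$ over price curves, piecewise constant in $t$.

Resource $i$ subtracts from each fare the forecast prices of the other resources in the request. The resulting net fare is nonincreasing in $y$. The rate of requests whose slice $y$ has a net fare above $u$ is
$$F_i(t,y,u)=\sum_{j\ni i}\lambda_j(t)\,\mathrm E\,g_j\Big(y,\;u+\sum_{l\in A_j\setminus i}\beta_l(y)\Big),\qquad \beta_l\sim Q_l(t)\text{ independent}. \tag{2}$$
This function is nonincreasing in $y$ and $u$, and $2k^2$-Lipschitz in $u$. Put $H_i(t,y,u)=\int_u^\infty F_i(t,y,u')\,du'$.

The inventory $c$ of resource $i$ ranges over $\mathbb Z/M$ and may be negative. Its value function and bid price solve
$$-\partial_tv_i(t,c)=\operatorname{avg}_yH_i\big(t,y,b_i(t,c-y)\big),\qquad b_i(t,c)=M\big[v_i(t,c)-v_i(t,c-\tfrac1M)\big]. \tag{3}$$
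The terminal condition is $b_i(1,c)=\min\{1,(1-c)^+\}$, with $v_i(1,c)=0$ for $c\ge1$.

The optimal rule grants slice $y$ when its net fare exceeds $b_i(t,c-y)$. Under this rule the inventory is a Markov chain $X_i$ started at $C_i$. At state $c$, jumps of size more than $y$ occur at rate
$$q_i(t,c,y)=F_i\big(t,y,b_i(t,c-y)\big).$$
Let $\pi_i(t)$ be the law of $X_i(t)$, and let $a_i(t,c)=\operatorname{avg}_yq_i(t,c,y)$ be the mean consumption rate.

**Definition 1.** Define $\tilde F_i$ by (2), with $\beta_l(y)$ replaced by $b_l(t,X_l-y)$ for independent $X_l\sim\pi_l(t)$. Let $\xi_i(t)=\operatorname{avg}_y\sup_u|F_i-\tilde F_i|$. The forecast is *self-consistent* if $\int_0^1\xi_i(t)\,dt\le1$ for every $i$.

**Proposition 1.** *For fixed $L$, a self-consistent forecast can be computed in time polynomial in $m,n,k$ and $N_0$.*

The proof, in Appendix A.1, obtains the forecast from a stationary point of a nonconvex potential. A global optimum is not needed, because our guarantee holds for every self-consistent forecast.

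## 4. A Decomposition Heuristic with Fourth-Root Loss

### 4.1. Definition of the SBP algorithm

The policy reads its bid prices from *shadow inventories* $X_i$, which track the true inventories approximately. Given the current shadows, put
$$G_i(t,y)=\sum_{j\ni i}\lambda_j(t)\,g_j\Big(y,\sum_{l\in A_j}b_l(t,X_l-y)\Big).$$
This is the actual rate of requests on resource $i$ whose slice $y$ beats the sum of the bid prices. The dynamic program of resource $i$ anticipated the rate $q_i(t,X_i,y)$ instead. Divided by $\Lambda_i(t)$, both are tail functions of distributions on $\{0,1/M,\dots,1\}$.

**Algorithm 1 (Shadow Bid Prices).** Compute a self-consistent forecast, solve (3), and set $X_i=C_i$. Simulate the dummy arrivals. When a real or dummy request $e$ of class $j$ arrives at time $t$, do the following, using the pre-arrival shadows throughout.

1. Let $x_e$ be the fraction of slices $y$ whose fare exceeds $\sum_{l\in A_j}b_l(t,X_l-y)$.
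2. For each $i\in A_j$, draw $x_{e,i}$ given $x_e$ from the quantile coupling of the distributions with tails $G_i(t,\cdot)/\Lambda_i(t)$ and $q_i(t,X_i,\cdot)/\Lambda_i(t)$. Decrease $X_i$ by $x_{e,i}$.
3. If the request is real, round $x_e$ to 0 or 1 by Lemma 4. Accept it if the result is 1 and capacity is available.

Steps 1 and 2 do not depend on Step 3. The purpose of Step 2 is to prevent forecast errors from spreading through the network. Given the entire past, the shadow $X_i$ jumps at exactly the rates $q_i(t,X_i,\cdot)$. It is therefore the Markov chain of Section 3.2, relative to the filtration of the whole system. The shadows are dependent, because up to $L$ of them jump at once.

### 4.2. Analysis of the SBP policy

**Theorem 1.** *For every instance satisfying (1) and every self-consistent forecast,*
$$v^*-v^{\mathsf{SBP}}=O\Big(m\big(1+\sqrt\mu\,k^{1/4}\log k\big)\Big).$$
*The constant depends only on $L$. For fixed $L$, the policy can be implemented in expected time polynomial in $m,n,k$ and $N_0$.*

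The proof has two parts, stated in terms of the total correction made in Step 2,
$$\Delta_i=\sum_{e\ni i}|x_{e,i}-x_e|.$$

**Proposition 2.** $\;v^*-v^{\mathsf{SBP}}\le O(m)+2\sum_i\mathrm E\,\Delta_i.$

**Proposition 3.** $\;\sum_i\mathrm E\,\Delta_i=O\big(m(1+\mu\log k+\sqrt\mu\,k^{1/4}\log^{3/4}k)\big).$

Proposition 2 is a duality argument. The shadow bid prices are nearly martingales, so they bound the revenue of every admissible policy, and Step 1 nearly attains that bound.

Proposition 3 explains the rate. A resource makes about $k$ decisions, but only $O(\sqrt{k\log k})$ of them are sensitive to its random inventory (Lemma 2). Any one neighbor affects at most $\mu$ of the demand on resource $i$. On average over $i$, the fluctuation of $G_i$ thus has variance of order $\mu\sqrt{k\log k}$. The dependence between shadows adds only $O(\mu\log k)$ (Lemma 3).

*Proof of Theorem 1.* Since $\mu\le\sqrt\mu\,k^{1/4}$, the loss bound follows from Propositions 2 and 3.

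For the running time, use Proposition 1 and replace (3) by its Euler approximation with inverse-polynomial error, on a polynomial range of inventories. The error bound is given in Appendix A.1. Because every $g_j$ is $k$-Lipschitz, the joint law of each $(x_e,x_{e,i})$ changes by an inverse-polynomial amount in total variation. The exact and implemented policies can thus be coupled to agree except with probability $(mk)^{-2}$. By Cauchy–Schwarz, this costs $O(1)$ in revenue. ∎

## 5. Analysis of Local Policies

Call a policy *local* if it keeps a state for each resource and handles a request at time $t$ under two restrictions:

- It reads only the states of the request's resources, and of resources linked to them by a class whose rate is positive at time $t$.
- It changes only the states of the request's resources.

A local policy may use the time, any offline computation, and randomness independent of the arrivals. SBP is local, as is any control that compares a fare with precomputed functions of time and of the remaining capacities of the requested resources. Policies that re-solve a network problem are not local.

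**Theorem 2.** *There are absolute constants $c_1,c_2,k_0>0$ with the following property. For all $k\ge k_0$ and $k^{-1/2}\le\mu\le\sqrt k$, some instance with $L=2$ satisfies (1) and forces every local policy to lose at least*
$$m\big(c_1\sqrt\mu\,k^{1/4}(\log k)^{-1/4}-c_2\log k\big).$$

The instance is a single hub. Its inbound legs must reserve seats for connections, and the right reservation depends on the total number of seats left on the outbound legs. A local policy cannot observe this total in time. The proof is in Appendix B.

## 6. Conclusion and Discussion

Small overlap between resources makes NRM tractable well below the square-root scale, on networks of any size and with time-varying demand. Self-consistent decomposition attains the best rate available to local control, up to logarithmic factors.

The result complements the bounded-loss theorems for a fixed network and does not contain them, since $\mu$ grows linearly with $k$ in their regime. Theorem 2 leaves open whether an efficient nonlocal policy can do better. We have not optimized the degree of the running time or tested the policy numerically. Two further questions are whether the true inventories can replace the shadows, and whether the bound extends to customer choice.

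## Appendix A. Proofs for Sections 3 and 4

### A.1. Proof of Proposition 1

Divide the horizon into $N$ periods of length $\delta=1/N\le1/(2k)$, where $N$ is a multiple of $N_0$.

A *plan* for resource $i$ describes a discrete-time chain on $[C_i-N,C_i]\cap\mathbb Z/M$, started at $C_i$. It lists the probability $\omega^\tau(c)$ of being at $c$ at the start of period $\tau$, and the probability $\delta f^\tau(c,y)$ of being there and consuming more than $y$ in that period. We require
$$2k\,\omega^\tau(c)\ge f^\tau(c,0)\ge f^\tau(c,1/M)\ge\dots\ge0.$$
These constraints and the flow equations are linear, so the plans form a polytope. A *table* assigns a price curve $\beta^\tau(c,\cdot)$ to each $(\tau,c)$.

Let $h_j(y,u)=\int_u^\infty g_j(y,u')\,du'$. Given a plan and a table for each resource, define
$$\mathcal L=\sum_{i,c}\omega_i^N(c)v_i(1,c)+\delta\sum_{\tau<N}\operatorname{avg}_y\Big[\sum_{i,c}f_i^\tau(c,y)\beta_i^\tau(c,y)+\sum_j\lambda_j(\tau\delta)\,\mathrm E\,h_j\Big(y,\sum_{l\in A_j}\beta_l^\tau(c_l,y)\Big)\Big],$$
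where the $c_l\sim\omega_l^\tau$ are independent. This function is affine in each resource's plan and jointly convex in the tables. For fixed $L$ it can be evaluated in polynomial time, and its gradient has polynomially bounded size and Lipschitz constant.

*Step 1: a stationary point.* In time polynomial in $m,n,k,N$ and $1/\varepsilon$, we can find plans and tables such that:

(i) the tables minimize $\mathcal L$ within $\varepsilon$, given the plans;

(ii) each plan maximizes $\mathcal L$ within $\varepsilon$, given everything else.

To do so, add to $\mathcal L$ an inverse-polynomial multiple of $\|\beta\|_2^2$ that changes it by at most $\varepsilon/2$. Let $\Psi$ be the minimum of the sum over tables. By strong convexity, the minimizer is a polynomially Lipschitz function of the plans. By Danskin's theorem, $\nabla\Psi$ is the gradient of $\mathcal L$ in the plans at that minimizer, so it is polynomially Lipschitz too.

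While some feasible point improves the linearization of $\Psi$ by more than $\varepsilon/2$, a short step toward it raises $\Psi$ by an inverse-polynomial amount. This stops after polynomially many steps. Then (ii) holds because $\mathcal L$ is affine in each plan. Solving the inner convex problems to inverse-polynomial accuracy suffices.

During period $\tau$, let $Q_l(t)$ be the law of $\beta_l^\tau(c,\cdot)$ with $c\sim\omega_l^\tau$. We show that this forecast is self-consistent.

*Step 2: comparison with the dynamic program.* Fix a resource and drop its index. The terms of $\mathcal L$ that involve it are
$$\ell(\omega,f;\beta)=\sum_c\omega^N(c)v(1,c)+\delta\sum_{\tau,c}\operatorname{avg}_y\big[f^\tau(c,y)\beta^\tau(c,y)+\omega^\tau(c)H(\tau\delta,y,\beta^\tau(c,y))\big].$$
Let $v^\tau,b^\tau$ be the Euler iterates of (3):
$$v^N=v(1,\cdot),\qquad v^\tau(c)=v^{\tau+1}(c)+\delta\operatorname{avg}_yH(\tau\delta,y,b^{\tau+1}(c-y)).$$
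Put $\beta_*^\tau(c,y)=b^{\tau+1}(c-y)$. By the proof of Lemma 1(a), this is $[0,1]$-valued and nondecreasing in $y$. Telescoping the expectation of $v^\tau$ along the chain shows that $\ell(\,\cdot\,;\beta_*)=v^0(C)$ for *every* plan.

Let $(\omega_*,f_*)$ be the plan with $f_*=\omega_*F(\cdot,\beta_*)$. For this plan, $\beta_*$ minimizes $\ell$ term by term. Hence (ii) gives
$$\ell(\omega,f;\beta)\ge\ell(\omega_*,f_*;\beta)-\varepsilon\ge v^0(C)-\varepsilon=\ell(\omega,f;\beta_*)-\varepsilon.$$
Together with (i), this shows that both $\beta$ and $\beta_*$ minimize $\ell(\omega,f;\cdot)$ within $2\varepsilon$.

Write $\|\phi\|^2=\delta\sum_{\tau,c}\omega^\tau(c)\operatorname{avg}_y\phi^\tau(c,y)^2$. The dummy class makes $H$ 1-strongly convex on $[-1,2]$. Therefore $\|\beta-\beta_*\|^2=O(\varepsilon)$.

Next let $\phi=f/\omega-F(\cdot,\beta_*)$, with $\phi=0$ where $\omega=0$. Then $|\phi|\le2k$. For $\eta=1/(4k^2M)$, the array $\beta_*-\eta\phi$ is still a table. Since $F$ is $2k^2$-Lipschitz, moving to this table lowers $\ell$ by at least $\eta\|\phi\|^2/2$. Thus $\|\phi\|^2\le4\varepsilon/\eta$. The chains of the two plans can consequently be coupled to agree throughout, except with probability $M\|\phi\|\le k^{O(1)}\sqrt\varepsilon$.

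*Step 3: return to continuous time.* The Euler step is nonexpansive in the supremum norm (see Lemma 1), and its local error is $O(k^2\delta^2)$. So $b^\tau$ differs from the solution of (3) by $O(Mk^2\delta)$. The jump rates of $X$ and of the plan $(\omega_*,f_*)$ then differ by $k^{O(1)}\delta$, as do their laws in total variation.

It follows that $Q(t)$ can be coupled with the curve $y\mapsto b(t,X(t)-y)$ so that their expected distance, averaged over $t$ and $y$, is at most $k^{O(1)}(\sqrt\varepsilon+\delta)$. Every $g_j$ is $k$-Lipschitz, so $\int\xi_i\le k^{O(1)}(\sqrt\varepsilon+\delta)$ for all $i$. Inverse-polynomial choices of $\varepsilon$ and $\delta$ make this at most 1. ∎

### A.2. Proof of Proposition 2

Run an optimal policy on the same arrivals as SBP, and let $u_e\in\{0,1\}$ be its decisions. In this proof, sums over $e$ range over real requests. Request $e$ has arrival time $t_e$ and unperturbed fare $r_e$.

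Let $p_i(t)$ be the conditional expectation of $b_i(1,X_i(1))$ given the history of the whole system up to and including time $t$. By Lemma 1(c),
$$|p_i(t)-b_i(t,X_i(t))|\le k^{-2}.$$
Put $S_i=\sum_{e\ni i}x_e$. The optimal policy is feasible and $p_i(1)\ge0$. Both $u_e$ and $x_e$ are known at time $t_e$. Optional stopping therefore gives
$$\begin{aligned}v^*&\le\mathrm E\Big[\sum_er_eu_e+\sum_ip_i(1)\Big(C_i-\sum_{e\ni i}u_e\Big)\Big]\\&=\mathrm E\Big[\sum_er_ex_e+\sum_ip_i(1)(C_i-S_i)+\sum_e(u_e-x_e)\Big(r_e-\sum_{i\in e}p_i(t_e)\Big)\Big].\end{aligned}\tag{4}$$

To bound the last sum, let $s_e=r_e-\sum_{i\in e}b_i(t_e,X_i(t_e-)-x_e)$. By Lemma 1(a), the slices counted in Step 1 form an initial segment.

- If $x_e<1$, slice $x_e$ was refused, so $s_e\le L/k$.
- If $x_e>0$, slice $x_e-1/M$ was granted, so $s_e\ge-1/k-L/M$.

Hence $(u_e-x_e)s_e\le2L/k$. Since $b_i$ is 1-Lipschitz, replacing the prices in $s_e$ by $p_i(t_e)$ changes it by at most $\sum_{i\in e}|x_{e,i}-x_e|+Lk^{-2}$. The expected number of real requests is at most $mk$. So the last sum in (4) has expectation at most $3Lm+\sum_i\mathrm E\Delta_i$.

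Now consider SBP. A request that is rounded to 1 but blocked finds some resource exhausted, and we charge it to that resource. By Lemma 4,
$$v^{\mathsf{SBP}}\ge\mathrm E\sum_er_ex_e-\sum_i\big[\mathrm E(C_i-S_i)^-+18L\big].\tag{5}$$

The map $z\mapsto p_i(1)z+z^-$ is 1-Lipschitz. By the terminal condition, it is at most $1/4$ at $z=X_i(1)$. Also, $|C_i-S_i-X_i(1)|$ is at most $\Delta_i$ plus the number of dummy requests on $i$, whose mean is 3. Therefore
$$\mathrm E\big[p_i(1)(C_i-S_i)+(C_i-S_i)^-\big]\le\tfrac14+3+\mathrm E\Delta_i.$$
Subtracting (5) from (4) completes the proof. ∎

### A.3. Proof of Proposition 3

Under the quantile coupling, the mean distance between two variables is the $L^1$ distance between their tail functions. Thus
$$\mathrm E\Delta_i=\int_0^1\operatorname{avg}_y\mathrm E\big|G_i(t,y)-F_i\big(t,y,b_i(t,X_i(t)-y)\big)\big|\,dt.\tag{6}$$
Replacing $F_i$ by $\tilde F_i$ changes (6) by at most 1.

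Fix $t,i,y$, and write $\tilde{\mathrm E}$ for expectation under independent shadows with laws $\pi_l(t)$. For $u\in[0,1]$ and $j\ni i$, put
$$\varphi_j(u)=g_j\Big(y,\,u+\sum_{l\in A_j\setminus i}b_l(t,X_l(t)-y)\Big),\qquad V_i(u)=\sum_{j\ni i}\lambda_j(t)\,\tilde{\mathrm E}\big|\varphi_j(u)-\tilde{\mathrm E}\varphi_j(u)\big|.$$
At the random point $u_i=b_i(t,X_i(t)-y)$ we have
$$G_i(t,y)-\tilde F_i(t,y,u_i)=\sum_{j\ni i}\lambda_j(t)\big(\varphi_j-\tilde{\mathrm E}\varphi_j\big)(u_i).$$

For each $u\in\{0,k^{-2},2k^{-2},\dots,1\}$, apply Lemma 3 with $z=4\log k$ to the positive parts and to the negative parts of $\varphi_j(u)-\tilde{\mathrm E}\varphi_j(u)$. Both applications have $\bar S=V_i(u)/2$. All these bounds hold together except with probability $O(k^{-2})$, and the exceptional event contributes $O(1)$ to the expectation. Rounding $u_i$ to the grid changes the sum and $V_i$ by $O(1)$. Therefore
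$$\mathrm E|G_i-\tilde F_i|=O\Big(1+\mu\log k+\sum_{j\ni i}\lambda_j(t)\mathrm E\Gamma_j+\sqrt{\mu\log k\cdot\mathrm EV_i(u_i)}\Big).\tag{7}$$
By Lemma 3, the terms containing $\Gamma_j$ sum over $i$ to $O(m\mu\log k)$.

The quantity $\mathrm EV_i(u_i)$ involves only the marginal law of $X_i(t)$, so it can be computed under $\tilde{\mathrm E}$. By Jensen's inequality and the triangle inequality, $\tilde{\mathrm E}|\varphi_j-\tilde{\mathrm E}\varphi_j|$ is at most the sum, over $l\in A_j\setminus i$, of the mean absolute change in $\varphi_j$ when $X_l$ is replaced by an independent copy $X_l'$.

After summing over $i$, each pair $(j,l)$ occurs at most $L$ times. For given $X_l$ and $X'_l$, these changes have the same sign for all $j$, all $y$ and all values of the other shadows, because $b_l$ and $g_j$ are monotone. The absolute values can thus be taken outside the sums:
$$\sum_i\operatorname{avg}_y\mathrm EV_i(u_i)\le L\sum_l\Big(\mathrm E\big|a_l(t,X_l(t))-a_l(t,X_l'(t))\big|+2\xi_l(t)\Big).$$
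By Lemma 2, the right side integrates over $t$ to $O(m\sqrt{k\log k})$. Insert this in (7) and (6), and apply Cauchy–Schwarz over $(i,t,y)$. ∎

## Appendix B. Proof for Section 5

*Proof of Theorem 2.* Let $B=\lceil10\sqrt{k\log k}\rceil$ and $s=\lceil AB/\mu\rceil$, where $A$ is a large absolute constant. There are $s$ inbound legs of capacity $B$ and $s$ outbound legs of capacity $\lfloor k/3\rfloor$. The horizon has three equal phases.

1. Each outbound leg has single-leg demand at rate $k$ and fare 1.
2. Each inbound leg has single-leg demand at rate $k$ and fare $1/2$.
3. Each inbound–outbound pair has demand at rate $\mu$ and fare 1.

For large $k$ we have $s\mu\le k$, so (1) holds.

Suppose all phase 1 requests are accepted while capacity lasts. Let $R$ be the resulting revenue, let $z_l$ be the leftover on outbound leg $l$, and put $Z=\sum_lz_l$. The $z_l$ are i.i.d., with variance $\Theta(k)$ and fourth moment $O(k^2)$. Hölder's inequality then gives $\mathrm E|Z-Z'|=\Omega(\sqrt{sk})$ for an independent copy $Z'$.

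*Local policies.* Let $W$ be the total inbound inventory after phase 2. Only single-leg classes are active until then, so $W$ is independent of $Z$. Hence
$$\mathrm E|W-Z|\ge\tfrac12\mathrm E|Z-Z'|=\Omega(\sqrt{sk}).$$
If the policy forgoes $D$ of the phase 1 sales, its revenue is at most
$$R-D+\frac{sB-W}2+\min\{W,Z+D\}\le R+\frac{sB+Z}2-\frac{|W-Z|}2.\tag{8}$$

*A centralized policy.* Except with probability $O(k^{-10})$, every $z_l$ is at most $B$ and every inbound leg receives at least $B$ requests in phase 2. The policy accepts all it can in phase 1. In phase 2 it sells until the inbound inventories $w_i$ are as equal as possible and sum to $Z$. In phase 3 it accepts a request $(i,l)$ with probability $w_iz_l/(\max w\cdot\max z)$, evaluated at the current inventories.

Each sale in phase 3 removes a uniformly random remaining seat on each side. When $h$ seats remain on each side, sales occur at rate $\mu h^2/(\max w\cdot\max z)$. Chernoff bounds hold for sampling without replacement (Hoeffding 1963). So, except with probability $O(k^{-10})$, for all $s\log k\le h\le Z$,
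$$\max w=O(h/s),\qquad\max z=O(Bh/Z).$$
On this event the sales rate is $\Omega(\mu sZ/B)$, which is at least $6Z$ if $A$ is large. Given the order in which seats are removed, the holding times are independent exponentials. The number of sales therefore dominates the smaller of $Z-s\log k$ and a Poisson variable of mean $2Z$.

The expected revenue is thus at least $\mathrm E[R+(sB+Z)/2]-O(s\log k)$. By (8), every local policy loses $s\big(\Omega(\sqrt{k/s})-O(\log k)\big)$. Finally, $m=2s$ and $s=O(\sqrt{k\log k}/\mu)$. ∎

## Appendix C. Lemmas

Lemmas 1 and 2 concern one resource under an arbitrary forecast, and we omit its index.

**Lemma 1 (Single-resource structure).**

(a) *The function $b(t,\cdot)$ is nonincreasing, 1-Lipschitz and $[0,1]$-valued.*

(b) *The function $a(t,\cdot)$ is nondecreasing. Copies $X,X'$ started at time $t$ from $c\ge c'$ can be coupled so that $X-X'$ is nonnegative and nonincreasing. Under this coupling, $\mathrm E\int_t^1|a(s,X(s))-a(s,X'(s))|\,ds\le c-c'$.*

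(c) *The process $b(t,X(t))$ is a martingale plus a drift whose rate lies in $[0,k^{-2}]$.*

*Proof.* (a) For a nonincreasing net fare curve $R$, define
$$T_Rv(c)=\max_{x\in\{0,1/M,\dots,1\}}\big\{\operatorname{avg}_y\mathbf 1\{y<x\}R(y)+v(c-x)\big\}.$$
If $v$ is concave, then $T_Rv(c)-v(c)=\operatorname{avg}_y(R(y)-b(c-y))^+$. An Euler step of (3) with length at most $1/(2k)$ is therefore a convex combination of $v$ and functions $T_Rv$.

The map $T_R$ preserves concavity, being a sup-convolution with a concave sequence. It is also a maximum of shifted translates. So it is nonexpansive in the supremum norm, and it preserves monotonicity, the 1-Lipschitz property and convexity of $v(c)+c^2/2$. The terminal function has all these properties. The right side of (3) is Lipschitz in the supremum norm, so the Euler scheme converges and the properties pass to the limit.

(b) For a given $R$, the granted fraction is $x(c)=\operatorname{avg}_y\mathbf 1\{R(y)>b(t,c-y)\}$. By (a) and the monotonicity of $R$,
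$$0\le x(c+1/M)-x(c)\le1/M.$$
Give both copies the same requests. Their gap stays nonnegative and decreases at mean rate $a(s,X)-a(s,X')$.

(c) Differencing (3) and adding the generator of $X$ shows that the drift at state $c$ is
$$\sum_y\int_{b(t,c-y)}^{b(t,c-y-1/M)}\big[F(t,y,b(t,c-y))-F(t,y,u)\big]\,du.$$
Each of the $M$ terms lies in $[0,k^2/M^2]$, and $M\ge k^4$. ∎

**Lemma 2 (Few decisions depend on the inventory).** *If $X,X'$ are independent copies of the chain started at $C$, then*
$$\int_0^1\mathrm E|a(t,X(t))-a(t,X'(t))|\,dt=O(\sqrt{k\log k}).$$

*Proof.* We use Freedman's (1975) inequality in continuous time. A martingale with jumps bounded by 1 and predictable quadratic variation at most $4k$ ever moves by $\theta$ from its start with probability at most $2\exp(-\theta^2/(8k+2\theta))$. Take $\theta$ to be a large constant times $\sqrt{k\log k}$, so that this probability is at most $k^{-4}$.

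Let $\bar c_t=\mathrm EX(t)$. By Lemma 1(b), $\mathrm E[X(t)\mid X(s)=c]$ is 1-Lipschitz in $c$. The associated martingale gives
$$\mathbb P(|X(t)-\bar c_t|>\theta)\le k^{-4},\qquad\mathrm E|X(t)-\bar c_t|\le\theta.$$

Let $U(t)$ be the integral in the lemma taken over $[t,1]$. Let $\Phi(t,c,c')$ be the same quantity for independent copies started at time $t$ from $c$ and $c'$. By Lemma 1(b), $\Phi$ is 1-Lipschitz in $c$ and in $c'$.

Suppose that $U(t)\ge12\theta$. Take states $c>c'$ within $2\theta$ of $\bar c_t$, so that $\Phi(t,c,c')\ge U(t)-6\theta$. Start independent copies $Y,Y'$ from them at time $t$, and write $D(s)=a(s,Y(s))-a(s,Y'(s))$. Apply Freedman's inequality to the two martingales
$$\int_t^s|D|+\Phi(s,Y(s),Y'(s))\qquad\text{and}\qquad Y(s)-Y'(s)+\int_t^sD.$$
Except with probability $2k^{-4}$,
$$\int_t^1|D|\ge U(t)-7\theta\ge5\theta,\qquad Y(1)-Y'(1)\le5\theta-\int_t^1D.$$
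If $Y>Y'$ throughout, then $D\ge0$, and these bounds give $Y(1)\le Y'(1)$, a contradiction. So the first time $\sigma$ at which $Y\le Y'$ exists with probability at least $1-2k^{-4}$.

At time $\sigma$ we have $b(\sigma,Y')-b(\sigma,Y)\le0$. Stopping at $\min\{\sigma,1\}$ and using Lemma 1(c),
$$0\le b(t,c')-b(t,c)\le2k^{-4}+k^{-2}\le2k^{-2}.$$
Since $F$ is $2k^2$-Lipschitz, $a(t,\cdot)$ varies by at most 4 over the states within $\theta$ of $\bar c_t$. The integrand of the lemma is therefore at most 5 whenever $U(t)\ge12\theta$. As $U$ is continuous and nonincreasing with $U(1)=0$, we conclude that $U(0)\le12\theta+5$. ∎

**Lemma 3 (Concentration for dependent shadows).** *Fix $t$. There are random variables $\Gamma_j\ge0$ with*
$$\sum_j\lambda_j(t)\mathrm E\Gamma_j=O(m\mu\log k)$$
*that have the following property. Fix $i$, and for each $j\ni i$ let $\varphi_j$ be any $[0,1]$-valued function of $(X_l(t))_{l\in A_j\setminus i}$. Put $S=\sum_{j\ni i}\lambda_j(t)\varphi_j$, and let $\bar S$ be its mean under independent shadows. Then for all $z>0$,*
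$$\mathbb P\Big(|S-\bar S|>2\sum_{j\ni i}\lambda_j(t)\Gamma_j+2\sqrt{L\mu\bar Sz}+2L\mu z\Big)\le2e^{-z}.$$

*Proof.* For $s\le t$, let $P_l(s)$ be the conditional law of $X_l(t)$ given the whole history up to time $s$. It is a function of $(s,X_l(s))$, and it is a measure-valued martingale of finite variation. Put $d_l(s)=\|P_l(s)-P_l(s-)\|_1$.

For any partition of $[0,t]$, the expected relative entropies between consecutive values of $P_l$ sum to the entropy of $X_l(t)$. This entropy is $O(\log k)$, because $M(C_l-X_l(t))$ is a nonnegative integer with mean at most $2kM$. Apply Pinsker's inequality, refine the partition, and use Fatou's lemma to get
$$\mathrm E\sum_{s\le t}d_l(s)^2=O(\log k).\tag{9}$$

Let $\Gamma_j(\cdot)$ be the compensator of
$$4^L\sum_{s\le\,\cdot}\ \sum_{l\ne l'\in A_j}d_l(s)d_{l'}(s),$$
and put $\Gamma_j=\Gamma_j(t)$. Each pair of resources lies in classes of total rate at most $\mu$, and at most $L$ shadows jump at once. So (9) yields
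$$\sum_j\lambda_j(t)\mathrm E\Gamma_j\le4^LL\mu\sum_l\mathrm E\sum_sd_l(s)^2=O(m\mu\log k).$$

Let $\hat\varphi_j(s)$ be the integral of $\varphi_j$ against the product of the $P_l(s)$ over $l\in A_j\setminus i$. Then $\hat\varphi_j(0)$ is the mean of $\varphi_j$ under independence, and $\hat\varphi_j(t)=\varphi_j$. By the product rule, $\hat\varphi_j$ is a martingale plus jump terms that contain two or more factors $P_l(s)-P_l(s-)$. Hence it is a martingale plus a continuous process $B_j$ with $|dB_j|\le d\Gamma_j$.

Fix $|\eta|\le1$, and set
$$\alpha_j=\frac{\lambda_j(t)}{L\mu},\qquad Z_j=1+(e^\eta-1)\hat\varphi_j,\qquad \Pi=\prod_{j\ni i}Z_j^{\alpha_j}.$$
By (1), the $Z_j$ that jump at any one time have total exponent at most 1. The weighted arithmetic–geometric mean inequality at jumps, and the chain rule between them, give
$$d\Pi(s)\le\Pi(s-)\sum_{j\ni i}\alpha_j\frac{dZ_j(s)}{Z_j(s-)}.$$
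Since $|e^\eta-1|/Z_j\le2|\eta|$, the process $\Pi(s)\exp\big(-2|\eta|\sum_{j\ni i}\alpha_j\Gamma_j(s)\big)$ is a supermartingale. Moreover,
$$Z_j(t)\ge e^{\eta\varphi_j},\qquad Z_j(0)\le e^{(\eta+\eta^2)\hat\varphi_j(0)}.$$
Therefore
$$\mathrm E\exp\Big(\frac{\eta(S-\bar S)-2|\eta|\sum_{j\ni i}\lambda_j(t)\Gamma_j}{L\mu}\Big)\le\exp\Big(\frac{\eta^2\bar S}{L\mu}\Big).$$
Markov's inequality with $\eta=\pm\min\{1,\sqrt{L\mu z/\bar S}\}$ completes the proof. ∎

**Lemma 4 (Online rounding).** *Suppose a sequence of requests, each with at most $L$ resources, comes with fractions $x_e\in\{0,1/M,\dots,1\}$, all chosen independently of the rounding. An efficient online algorithm outputs $\hat x_e\in\{0,1\}$ such that, conditionally on the sequence,*
$$\mathrm E\hat x_e=x_e,\qquad\mathrm E\Big|\sum_{e\ni i}(\hat x_e-x_e)\Big|\le18L\quad\text{for every }i.$$

*Proof.* We first assign unbiased signs to a fixed sequence of requests. Let $\rho(z)\propto e^{-\|z\|_1/(3L)}$ on $\mathbb Z^m$. Each coordinate has mean absolute value at most $3L$ under $\rho$. Start three walks from $\rho$.

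For a request with resource set $A$, walk $w$ at position $z$ should move by $\pm\mathbf 1_A$ with the Metropolis probabilities
$$p_w^\pm=\tfrac14\min\{1,\rho(z\pm\mathbf 1_A)/\rho(z)\}\in[\tfrac16,\tfrac14].$$
Put $\gamma=\frac12\big(\sum_w(p_w^++p_w^-)-1\big)\in[0,\frac14]$, and couple the moves as follows.

- With probability $\gamma$, move all three walks according to one of the six nonconstant sign patterns, chosen uniformly.
- With probability $p_w^\pm-\gamma/2$, move only walk $w$, in direction $\pm$.

These probabilities are nonnegative, sum to 1, and give each walk its prescribed law. The three steps always add up to $\pm\mathbf 1_A$, and we give the request that sign.

Each walk is stationary and reversible, so the sign has mean zero. The signed sum on resource $i$ is the total displacement of the three walks in coordinate $i$. Its mean absolute value is at most $6\cdot3L=18L$.

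Now use an independent copy of this scheme for each level $h=\log_2M,\dots,1$, in that order. At level $h$, if the current value of a request is an odd multiple of $2^{-h}$, add $2^{-h}$ times its level-$h$ sign. The final value is 0 or 1. The input to each level is independent of that level's randomness. So the rounding is unbiased, and its mean absolute error on any resource is at most $18L\sum_h2^{-h}\le18L$. ∎
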